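# How much of the fourth dimension of the nucleon can be measured: optimal determination of the time distribution from form factor data without phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianconi and Tomasi-Gustafsson wrote the proton charge density $\rho(r)$ and the time distribution $R(t)$ of $\bar pp$ formation as two projections of one spacetime function. However, $R(t)$ is the Fourier transform of an amplitude whose phase is not measured, and whose modulus is measured only above threshold. We prove that the measurable quantities still determine $R(t)$ stably, and we find the optimal error. Suppose that the spacelike form factor and the timelike modulus are known with accuracy $\epsilon$, and that the form factor has a finite bound in the unphysical region. Then the error on $R(t)$ at fixed $t$ is at most $\epsilon^{1-o(1)}$. Without the timelike modulus it decreases no faster than a power of $1/\ln(1/\epsilon)$. At $t=\tau\ln(1/\epsilon)$ the worst-case error is $\epsilon^{E(\tau)+o(1)}$, with an explicit exponent. This exponent vanishes beyond a sharp horizon, which asymptotically advances by $0.31$ fm/$c$ for each decade of accuracy.

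## I. INTRODUCTION

### A. Background

The proton form factors (FFs) are measured in the spacelike (SL) region by elastic electron scattering, and in the timelike (TL) region by $e^+e^-\leftrightarrow\bar pp$. Following a suggestion of Ref. [1], Bianconi and Tomasi-Gustafsson [2] considered the four-dimensional Fourier transform $F(x)$ of the electric FF and its projections

$$
\rho(r)=\int dt\,F(t,\vec x),\qquad R(t)=\int d^3x\,F(t,\vec x). \tag{1}
$$

The first is the Breit-frame charge density. They interpreted the second as the distribution in time of the photon–quark vertex in pair formation, and noted the difficulty of relating the two without a model. Their later work on rescattering treats the projections as complementary information [3]. Recent data have been discussed in a related spacetime picture [4].

The modulus $|G_E|$ has now been separated from $|G_M|$ in the TL region [5]. Two obstacles remain between these data and $R(t)$. The phase of $G_E$ is unknown, and the unphysical region $2m_\pi<q<2M$, where $M$ is the proton mass, is not reached by these reactions. The incompleteness of TL information is discussed in Ref. [6].

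Dispersion relations express spatial densities through the spectral function [7]. Combined SL and TL fits obtain that function from a parametrization [8], and conformal expansions control the extrapolation of SL data [9]. The work closest to ours is by Baldini *et al.* [10]. They used SL values and the TL modulus in a dispersion relation for the logarithm of the FF, leaving only the unphysical region unknown. Their equation presupposes a FF without zeros, and it is solved numerically with a tuned regularization.

The stability of analytic continuation has a long history in hadron physics [11]. Sharp power laws are known when the *values* of a function are given on a curve [12,13]. These results do not exploit the TL data, since two FFs with equal moduli need not be close on the physical cut.

### B. Aim of the present work

We ask how accurately $R(t)$ is fixed by measurable quantities, and up to which time. We first write an explicit relation between the projections (1). It is an elementary consequence of analyticity, and its inversion is unstable.

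Our main results are Theorems 1 and 2 of Sec. IV. They show that the TL modulus removes the instability, and they give the best accuracy that any method can guarantee from this information. We use no parametrization and no phase, and we place no restriction on the zeros of the trial FFs. To our knowledge, neither the stability nor the optimal error was known.

## II. GENERAL DEFINITIONS

We assume one-photon exchange, with Coulomb and radiative corrections removed, and the usual analyticity of the FF. We call $G(s)$ *admissible* if it is bounded and analytic in the plane cut along $s\ge4m_\pi^2$, real for real $s$ below the cut, and continuous up to each side of the cut.

We write $F(q)=G(q^2)$ for $\operatorname{Im}q\ge0$, so that $F(-q^*)=F(q)^*$. The SL region is $q=iQ$ with $Q\ge0$, and the physical TL region is $q\ge2M$.

The true FF is assumed to be admissible, to have no zeros on the cut itself, and to obey quark counting [14] in the weak form

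$$
|F(q)|=|q|^{-4+o(1)}\qquad(|q|\to\infty,\ \text{uniformly in }\arg q). \tag{2}
$$

This allows logarithmic corrections. It also allows zeros off the cut, such as a SL zero of $G_E$. By continuity and Eq. (2), these zeros $s_j$ are finite in number.

To factor them out, define $\zeta(s)$, with $|\zeta|\le1$, by

$$
s=s_c+\frac d2\Big(\zeta+\frac1\zeta\Big),\qquad s_c=2(M^2+m_\pi^2),\qquad d=2(M^2-m_\pi^2).
$$

The unphysical region corresponds to $|\zeta|=1$, the physical region to $0<\zeta\le1$, and $s<4m_\pi^2$ to $-1<\zeta<0$. With $\zeta_j=\zeta(s_j)$, repeated according to multiplicity, put

$$
B=\pm\prod_j\frac{\zeta-\zeta_j}{1-\zeta_j^*\zeta},\qquad F_0=\frac FB. \tag{3}
$$

Then $|B|\le1$. The set of zeros is invariant under conjugation, so $B$ is real for real $\zeta$. It does not vanish on $0\le\zeta\le1$, and we choose the sign so that $B>0$ there. The function $F_0$ has no zeros, obeys Eq. (2), and satisfies $|F_0|\ge|F|$. If $F$ has no zeros, then $F_0=F$.

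Fix $N\ge2$ and let $0<\epsilon<1$. An admissible $\tilde F$ is *compatible with the data* if

$$
\begin{aligned}
&\text{(a)}\quad |\tilde F(iQ)-F(iQ)|\le\epsilon\,|F_0(iQ)|, &&Q\ge0,\\
&\text{(b)}\quad |\tilde F(q)|\le(1+\epsilon)\,|F(q)|, &&q\ge2M,\\
&\text{(c)}\quad |\tilde F(q)|\le N\,|F(q)|, &&q\ge2m_\pi .
\end{aligned}\tag{4}
$$

Condition (a) is a relative error band, widened so that it does not shrink to a point at a zero of $F$. Condition (b) is the upper edge of the TL error band. Condition (c) only bounds the height of the structures in the unphysical region, and no exponent below depends on $N$.

These conditions are convex in $\tilde F$. Replacing a measured modulus by an upper bound is also the idea behind convex phase retrieval [15].

Throughout, $L=\ln(1/\epsilon)$. The symbols $c$ and $C$ denote positive constants independent of $\epsilon$ and $\tilde F$.

## III. FOURIER TRANSFORM OF THE FF. RELATION BETWEEN THE TWO PROJECTIONS

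We count $t$ from the photon vertex to the hadron vertex, so that formation takes place at $t>0$. This reverses the sign used for creation in Ref. [2], whose time-symmetric examples have the form $R(|t|)$. Define

$$
R(t)=\frac1{2\pi}\int_{-\infty}^{\infty}dq\,F(q)e^{-iqt}
=\frac1\pi\operatorname{Re}\int_0^\infty d\xi\,F(q)e^{-iqt}\Big|_{q=\xi+iy}. \tag{5}
$$

The second form holds for every $y\ge0$, by Cauchy's theorem and Eq. (2).

The function $R$ is real, bounded and continuous. Taking $y\to\infty$ shows that it vanishes for $t\le0$. Taking $y=1/t$ gives $|R(t)|\le t^{3-o(1)}$ as $t\to0^+$.

No other square-integrable function vanishes for $t<0$ and reproduces the amplitude for $q>2M$. Indeed, the transform of the difference of two such functions would be a Hardy function vanishing on a boundary interval, and hence zero [16].

The corresponding $F(x)$ is the transform of $G\big((q_0+i0)^2-\vec q^{\,2}\big)$. It is Lorentz invariant. It is supported in the forward light cone, because $G(q_\mu q^\mu)$ is bounded and analytic when $\operatorname{Im}q^\mu$ lies inside that cone [17].

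Inverting Eq. (5) and continuing to $q=iQ$ gives

$$
F(iQ)=\int_0^\infty dt\,e^{-Qt}R(t).
$$

The three-dimensional inverse Fourier transform of $e^{-Qt}$ is $t/[\pi^2(t^2+r^2)^2]$. The integrations can be exchanged because $\int_0^\infty|R|\,t^{-3}dt<\infty$. Therefore

$$
\rho(r)=\frac1{\pi^2}\int_0^\infty dt\,\frac{t\,R(t)}{(t^2+r^2)^2}. \tag{6}
$$

Fourier and Laplace transforms are injective, so either projection, if known exactly, determines the other. The remaining question is what survives at finite accuracy.

## IV. GENERAL PROPERTIES OF THE RECONSTRUCTION ERROR

### A. Main results

Let $\tilde R$ be the transform (5) of $\tilde F$. Its existence is shown in Sec. IV C. The worst-case error is

$$
\Delta(\epsilon,t)=\sup_{\tilde F}|\tilde R(t)-R(t)|,
$$

where the supremum runs over all compatible $\tilde F$.

Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $k=m_\pi/M$ and $\sqrt{1-k^2}$. Define

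$$
\beta(y)=\frac MK\int_0^y\frac{d\eta}{\sqrt{[\eta^2+(M-m_\pi)^2]\,[\eta^2+(M+m_\pi)^2]}}. \tag{7}
$$

This function is increasing and strictly concave, and we show below that $\beta(\infty)=1$. We also put

$$
N'=(N+1)e^{\pi K/K'},\qquad I(y)=\frac3{2y}\int_0^\infty d\xi\,|qF_0(q)|_{q=\xi+iy}.
$$

By Eq. (2), $I(y)$ is bounded on every range $y\ge y_0>0$.

**Theorem 1 (stability).** *For all $t>0$ and $y>0$,*

$$
\Delta(\epsilon,t)\le I(y)\,\epsilon\,\Big(\frac{N'}\epsilon\Big)^{1-\beta(y)}e^{yt}. \tag{8}
$$

*In particular, on every interval $0<t\le T$,*

$$
\Delta(\epsilon,t)\le C\,\epsilon\,\exp\!\Big(2\sqrt{\tfrac{Mt}{K}\ln\tfrac{N'}{\epsilon}}\Big)=\epsilon^{1-o(1)}. \tag{9}
$$

The power 1 cannot be raised, since $\tilde F=(1-\epsilon)F$ gives $\Delta\ge\epsilon|R(t)|$.

For later times, define

$$
E(\tau)=\max_{y\ge0}\,[\beta(y)-\tau y],\qquad
\tau_*=\beta'(0)=\frac{M}{K\,(M^2-m_\pi^2)}. \tag{10}
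$$

The function $E$ decreases continuously from $E(0^+)=1$ to $E(\tau_*)=0$, and vanishes for $\tau\ge\tau_*$. For $\tau<\tau_*$ the maximum occurs where $\beta'(y)=\tau$, that is, at

$$
y^2=M\sqrt{(K\tau)^{-2}+4m_\pi^2}-M^2-m_\pi^2. \tag{11}
$$

Finally, put $q_y=\sqrt{s_c+y^2}+iy$.

**Theorem 2 (optimal error and time horizon).** *For every $\tau>0$,*

$$
\lim_{\epsilon\to0}\frac{\ln\Delta(\epsilon,\tau L)}{\ln\epsilon}=E(\tau). \tag{12}
$$

*Moreover, let $0<\tau<\tau_*$ and let $y$ be given by Eq. (11). Suppose that $F(q_y)\ne0$, which excludes at most finitely many $\tau$. Then, for small $\epsilon$,*

$$
c\,L^{-1/2}\epsilon^{E(\tau)}\le\Delta(\epsilon,\tau L)\le C\,L^{-1/2}\epsilon^{E(\tau)}. \tag{13}
$$

*The lower bounds hold even if $\tilde F$ must have exactly the same physical TL modulus, charge, zeros and leading asymptotic behavior as $F$.*

We prove the upper bounds in this section and the lower bounds in Sec. V A.

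### B. The four kinematic regions as sides of a rectangle

The Schwarz–Christoffel integral

$$
w(q)=\int_0^q\frac{2M\,dp}{\sqrt{(4m_\pi^2-p^2)(4M^2-p^2)}} \tag{14}
$$

maps the first quadrant onto the rectangle $0<\operatorname{Re}w<K$, $0<\operatorname{Im}w<K'$, with $w(\infty)=iK'$. The boundaries correspond as follows.

| Region | Values of $q$ | Side |
|---|---|---|
| SL | $q=iQ$ | $\operatorname{Re}w=0$ |
| Below the cut | $0<q<2m_\pi$ | $\operatorname{Im}w=0$ |
| Unphysical | $2m_\pi<q<2M$ | $\operatorname{Re}w=K$ |
| Physical TL | $q>2M$ | $\operatorname{Im}w=K'$ |

**Lemma 1.** *On the half-line $q=\xi+iy$, with $\xi\ge0$ and fixed $y>0$, the function $\operatorname{Re}w$ has a single maximum, at $q_y$. There*

$$
\operatorname{Re}w=K[1-\beta(y)],\qquad w'=iK\beta'(y),\qquad \operatorname{Re}w''<0. \tag{15}
$$

*Proof.* With $s=q^2$ we have

$$
w'^2=\frac{4M^2}{(s-s_c)^2-d^2}.
$$

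In the open quadrant both factors under the root in Eq. (14) have argument in $(-\pi,0)$. Hence $\operatorname{Im}w'>0$.

The derivative $\partial_\xi\operatorname{Re}w=\operatorname{Re}w'$ vanishes exactly when $w'^2<0$. Since $\operatorname{Im}s>0$, this means $\operatorname{Re}s=s_c$, or $q=q_y$. As $\operatorname{Re}w$ is positive and tends to zero at both ends of the half-line, this point is its maximum.

At $q_y$ we have $s-s_c=2i\xi y$ and $\xi^2=s_c+y^2$. Thus

$$
w'=\frac{2iM}{\sqrt{4\xi^2y^2+d^2}}=iK\beta'(y),\qquad
w''=-\frac{4\xi y\,|w'|}{4\xi^2y^2+d^2}\,q_y ,
$$

so $\operatorname{Re}w''<0$. Because $w'$ is imaginary, $d\operatorname{Re}w(q_y)/dy=-K\beta'(y)$. At $y=0$ the point $q_y$ lies in the unphysical region, where $\operatorname{Re}w=K$. Integration gives the first relation in Eq. (15). ∎

Letting $y\to\infty$ in Eq. (15) proves $\beta(\infty)=1$. Equation (7) then gives

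$$
1-\beta(y)\le\frac{M}{Ky}. \tag{16}
$$

### C. A bound that does not use the phase

For a compatible $\tilde F$, put

$$
u=\frac{F-\tilde F}{F_0}=B\Big(1-\frac{\tilde F}F\Big).
$$

This function is analytic in the cut $s$ plane and grows at most as a power. On the cut, condition (c) gives $|u|\le N+1$. The variable $\kappa=\sqrt{4m_\pi^2-s}$ maps the cut plane onto $\operatorname{Re}\kappa>0$. The Phragmén–Lindelöf theorem in that half-plane gives

$$
|u|\le N+1\quad\text{everywhere}. \tag{17}
$$

In particular $|\tilde F|\le(N+2)|F_0|$, so Eq. (5) applies to $\tilde F$.

The TL data do not make $u$ small in the physical region. However, $0<B\le1$ there, so condition (b) gives the one-sided inequality

$$
\operatorname{Re}u\ge-\epsilon\qquad(q\ge2M). \tag{18}
$$

The key step is to show that this is enough.

**Lemma 2.** *In the open first quadrant,*

$$
|u(q)|\le\frac{3\pi}2\,\frac{|q|}{\operatorname{Im}q}\;\epsilon\,\Big(\frac{N'}\epsilon\Big)^{\operatorname{Re}w(q)/K}. \tag{19}
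$$

*Proof.* Among the numbers

$$
\lambda=\Big(n+\frac12\Big)\frac\pi{K'},\qquad n=0,1,2,\dots, \tag{20}
$$

take the smallest for which $(N+1)e^{-\lambda K}\le\epsilon$. Then $e^{\lambda K}\le N'/\epsilon$. Consider

$$
V=u\,e^{-\lambda(w-iK')}
$$

on the four sides.

- In the SL region the exponential has modulus one, so $|V|\le\epsilon$ by (a).
- Below the cut, $u$ and $w$ are real and $e^{i\lambda K'}=\pm i$. Hence $\operatorname{Re}V=0$.
- In the unphysical region, $|V|\le(N+1)e^{-\lambda K}\le\epsilon$.
- In the physical region the exponential lies in $(0,1]$. Hence $\operatorname{Re}V\ge-\epsilon$ by Eq. (18).

We now use the maximum principle for bounded harmonic functions, which permits finitely many exceptional boundary points. It gives $\operatorname{Re}V\ge-\epsilon$ throughout the quadrant. Consequently

$$
h=\operatorname{Re}\frac1{V+2\epsilon}
$$

is harmonic, bounded and positive. On the imaginary axis $|V|\le\epsilon$, so $h\ge1/(3\epsilon)$ there. Comparing boundary values once more, we obtain

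$$
h(q)\ge\frac1{3\epsilon}\,\frac{2\arg q}\pi . \tag{21}
$$

The inequality $\operatorname{Re}V\ge-\epsilon$ is equivalent to $|V|\le|V+2\epsilon|$. Therefore

$$
|V|\le|V+2\epsilon|\le\frac1h\le\frac{3\pi\epsilon}{2\arg q}.
$$

Equation (19) follows from $\arg q\ge\operatorname{Im}q/|q|$ and $|u|=|V|e^{\lambda\operatorname{Re}w}$. ∎

An exponential weight is the classical device of the three-lines and two-constants theorems (see Ref. [12]). The additional point here is the half-integer choice (20). It makes the weight positive in the physical region and imaginary below the cut, so that the one-sided information is preserved. No logarithm of $\tilde F$ is taken, and its zeros play no role.

### D. Upper bounds on the time distribution

Inserting Eq. (19) into Eq. (5) gives

$$
\Delta(\epsilon,t)\le\frac{3\epsilon\,e^{yt}}{2y}\int_0^\infty d\xi\,|qF_0(q)|\Big(\frac{N'}\epsilon\Big)^{\operatorname{Re}w/K}. \tag{22}
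$$

Replacing $\operatorname{Re}w$ by its maximum (15) proves Eq. (8). Using Eq. (16) and choosing $y^2=M\ln(N'/\epsilon)/(Kt)$ proves Eq. (9), since this $y$ stays away from zero for $t\le T$. This completes the proof of Theorem 1.

Now let $t=\tau L$ with $\tau<\tau_*$, and fix $y$ by $\beta'(y)=\tau$. Put

$$
\psi(q)=\frac{w(q)}K-i\tau q .
$$

By Lemma 1, $\operatorname{Re}\psi$ increases along the half-line up to $q_y$ and then decreases. At that point

$$
\psi'(q_y)=0,\qquad \operatorname{Re}\psi''(q_y)<0,\qquad \operatorname{Re}\psi(q_y)=1-E(\tau).
$$

Laplace's method [18] therefore gives, for any continuous integrable $A$,

$$
\int_0^\infty d\xi\,A(q)\,e^{L\psi(q)}=\sqrt{\frac{2\pi}{-L\psi''(q_y)}}\;e^{L\psi(q_y)}\,[A(q_y)+o(1)]. \tag{23}
$$

The same formula holds with $\psi$ and $\psi''$ replaced by their real parts.

The right side of Eq. (22) is at most $C\epsilon\int d\xi\,|qF_0|e^{L\operatorname{Re}\psi}$. This proves the upper bound in Eq. (13) for every $\tau<\tau_*$. For $\tau\ge\tau_*$, Eq. (17) and Eq. (5) with $y=0$ give $\Delta\le C$. These are all the upper bounds needed for Theorem 2.

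The stability does not depend on using the retarded transform. The time-ordered transform is $\pi^{-1}\int_0^\infty dq\,F(q)\cos qt$. Moving its path to $0\to iy\to iy+\infty$ gives Eq. (8) again, with the extra term $\pi^{-1}\epsilon\,e^{yt}\int_0^y|F_0(iQ)|\,dQ$.

## V. EXAMPLES AND EXTENSIONS

### A. Case 1. Equal TL moduli: the bound is attained

Take $\lambda$ from Eq. (20) in the form $\lambda=L/K+\nu$, with $0\le\nu<2\pi/K'$. There are two such values, and they differ by $\pi/K'$. Define

$$
\tilde F=Fe^{v},\qquad v=c_0\,\epsilon\,P(w)\cosh\lambda w,\qquad P(w)=\cosh\frac{\pi w}{K'}-1. \tag{24}
$$

We first check compatibility. The function $v$ is real in the SL region and below the cut. By Schwarz reflection, $\tilde F$ is admissible.

In the physical region $P$ is real and $\cosh\lambda w=\pm i\sinh(\lambda\operatorname{Re}w)$. Thus $v$ is imaginary and $|\tilde F|=|F|$ exactly. Also $v=0$ at $q=0$ and at $q=\infty$, so the charge and the leading asymptotic behavior are unchanged. The factor $e^v$ does not change the zeros.

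In the whole rectangle $|v|\le c_0e^{2\pi K/K'}\max|P|$, and in the SL region $|v|\le2c_0\epsilon$. We fix $0<c_0\le1/4$, independently of $\epsilon$, so that $|v|\le\ln2$. Then $|e^v|\le2$ and $|e^v-1|\le2|v|$, and all three conditions (4) hold.

Now let $t=\tau L$, $\beta'(y)=\tau$ and $F(q_y)\neq0$. On the half-line $\operatorname{Im}q=y$, Lemma 1 gives $|v|\le C\epsilon^{\beta(y)}$. We use $e^v-1=v+O(|v|^2)$ and $|e^{-\lambda w}|\le1$ in Eq. (5), and obtain

$$
\tilde R(t)-R(t)=\frac{c_0\epsilon}{2\pi}\operatorname{Re}\int_0^\infty d\xi\,FP\,e^{\nu w}e^{L\psi}
+O\big(\epsilon^{1-\tau y}\big)+O\big(\epsilon^{2\beta(y)-\tau y}\big). \tag{25}
$$

Since $0<\beta(y)<1$, both remainders are smaller than $\epsilon^{E(\tau)}$ by a positive power of $\epsilon$.

We apply Eq. (23), which is uniform for bounded $\nu$. The function $P$ has no zero inside the rectangle. Hence

$$
\tilde R(t)-R(t)=L^{-1/2}\epsilon^{E(\tau)}\Big\{\operatorname{Re}\big[Z_L\,e^{\nu w(q_y)}\big]+o(1)\Big\},
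$$

where $Z_L$ does not depend on $\nu$, and $|Z_L|$ is a nonzero constant.

For the two choices of $\nu$, the phases of the bracket differ by $\pi\operatorname{Im}w(q_y)/K'$. This is a fixed angle strictly between $0$ and $\pi$. So for at least one choice the real part has absolute value at least $c$. This proves the lower bound in Eq. (13).

It remains to prove Eq. (12) for the exceptional values of $\tau$ and for $\tau\ge\tau_*$. Choose a non-exceptional $\tau'<\min(\tau,\tau_*)$ and put $\epsilon'=\epsilon^{\tau/\tau'}<\epsilon$. Then $t=\tau'\ln(1/\epsilon')$. A function compatible at accuracy $\epsilon'$ is also compatible at accuracy $\epsilon$, so

$$
\Delta(\epsilon,t)\ge\Delta(\epsilon',t)\ge c\,L^{-1/2}\,\epsilon^{\tau E(\tau')/\tau'} .
$$

As $\tau'\uparrow\min(\tau,\tau_*)$, the exponent tends to $E(\tau)$. This completes the proof of Theorem 2. ∎

The functions $F$ and $Fe^v$ can produce the same data within the errors. Any reconstruction method must therefore miss one of the two time distributions by at least half their difference.

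### B. Case 2. No TL measurement

We now drop condition (b), and keep (a) and (c). We show that, at every fixed $t>0$ and for small $\epsilon$, the worst-case error is at least

$$
c\,[\ln(1/\epsilon)]^{-8}. \tag{26}
$$

Put $\mu=2m_\pi$, $\kappa=\sqrt{\mu^2-q^2}$ and $a=L^2/t$, with $L^2\ge2$. Take $\tilde F=F+D$, where

$$
D=c_1\frac{\kappa-\mu}{(\kappa+\mu)^6}\exp\Big[-\Big(t-\frac1a\Big)\kappa-\frac a{\kappa+\mu}\Big].
$$

This $\tilde F$ is admissible and has the correct charge. Since $\operatorname{Re}\kappa\ge0$, we have $|D|\le c_1|\kappa+\mu|^{-5}$. By Eq. (2), a small fixed $c_1>0$ makes this bound less than $|F|$ on the cut and less than $|F_0|$ in the SL region. Thus (c) holds.

In the SL region $\kappa\ge\mu$, so

$$
\Big(t-\frac1a\Big)\kappa+\frac a{\kappa+\mu}\ge\frac{t\kappa}2+\frac a{2\kappa}\ge\sqrt{at}=L .
$$

The exponential is therefore at most $\epsilon$, and (a) holds.

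We compute the transform of $D$ on the line $q=iap$, $\operatorname{Re}p=1$. There $\kappa=ap+O(1/a)$ uniformly. Dominated convergence gives

$$
a^4[\tilde R(t)-R(t)]\ \longrightarrow\ \frac{c_1}{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{dp}{p^5}\,e^{p-1/p}
=c_1\sum_{n\ge0}\frac{(-1)^n}{n!\,(n+4)!}>0 .
$$

This proves Eq. (26). We do not claim that the power 8 is optimal. The comparison with Eq. (9) shows that measuring the TL modulus turns logarithmic stability into almost linear stability.

### C. Case 3. Data in a finite energy range

Suppose that (a) and (b) hold only for $|q|\le\Lambda$, with $\Lambda>2M$, while (c) holds on the whole cut. Then, for every $y>0$ and $0<\delta<1$,

$$
|\tilde R(t)-R(t)|\le C\,e^{yt}\Big[\epsilon^{\beta(y)-\delta}+\Big(\frac M\Lambda\Big)^{3-\delta}\Big], \tag{27}
$$

with $C$ independent of $t$ and $\Lambda$.

To prove this, note that Eq. (17) still holds. We repeat the proof of Lemma 2 in the quarter disk $|q|<\Lambda$, with $V$ multiplied by

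$$
\chi(q)=\exp\Big[-\frac4\pi\,\ln\frac{N'}\epsilon\,\arctan\frac q\Lambda\Big].
$$

In the quarter disk $0\le\operatorname{Re}\arctan(q/\Lambda)\le\pi/4$, and the upper value is taken on the arc. Thus $|\chi|\le1$. Since $\chi>0$ on the real side, the four boundary estimates are preserved.

On the arc $|\chi|=\epsilon/N'$, so $|V\chi|\le\epsilon$. The comparison (21) therefore holds there too. It follows that Eq. (19) holds in the quarter disk with the extra factor $1/|\chi|$.

For $|q|\le\delta\Lambda/2$ this factor is at most $(N'/\epsilon)^\delta$, because $|\arctan z|\le4|z|/3$ for $|z|\le1/2$. This part of the integral (5) gives the first term of Eq. (27). On the rest of the half-line, Eqs. (17) and (2) give the second term. ∎

The examples of Case 1 remain compatible with the reduced data. Hence the fixed-time error $\epsilon^{1-o(1)}$ and the optimal exponent (12) are unchanged if the data stop at $\Lambda=M\epsilon^{-1/3}$.

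### D. Case 4. Physical masses, and data below threshold

For $M=0.9383$ GeV and $m_\pi=0.1396$ GeV, the series $K=\frac\pi2(1+k^2/4+9k^4/64+\dots)$ gives $K\simeq1.580$. Then $\tau_*\simeq0.690$ GeV$^{-1}$, and the horizon is

$$
t_*=\tau_*\ln\frac1\epsilon\simeq(0.31\ \text{fm}/c)\,\log_{10}\frac1\epsilon . \tag{28}
$$

This is an asymptotic law for $\epsilon\to0$. At a given finite accuracy the prefactors also matter, and Eq. (8) is the applicable bound.

For $m_\pi\to0$ the exponents become elementary. With $\theta=\pi M\tau/2\le1$,

$$
\beta(y)=\frac2\pi\arctan\frac yM,\qquad E=\frac2\pi\Big[\arccos\sqrt\theta-\sqrt{\theta(1-\theta)}\Big].
$$

The proofs use $2M$ only as the lower end of the range where the modulus is known. Suppose that a reaction such as $\bar pp\to e^+e^-\pi^0$ supplied the modulus, with accuracy $\epsilon$, down to some $q_1>2m_\pi$. All the results would then hold with $M$ replaced by $q_1/2$. For $q_1\gg2m_\pi$ the coefficient of the horizon would be $\tau_*\simeq4/(\pi q_1)$.

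## VI. CONCLUSIONS

The two projections introduced in Ref. [2] determine each other through Eq. (6). At finite accuracy, however, SL data constrain $R(t)$ at best logarithmically.

Adding the TL modulus reduces the error at any fixed time to $\epsilon^{1-o(1)}$. This needs neither the phase nor a model of the unphysical region. Any function in the convex set (4) achieves it.

At times proportional to $\ln(1/\epsilon)$ the optimal exponent is $E(\tau)$, given by Eq. (10). Before the horizon (28), the worst-case error is known up to constant factors, apart from at most finitely many values of $\tau$. Beyond the horizon, no method using only this information can guarantee an error that falls as a power of $\epsilon$.

The results assume the standard analyticity of the FF, the behavior (2), the absence of zeros of the true FF on the cut, and uniform error bands. They require a separated modulus such as $|G_E|$, rather than the effective FF. Under the same assumptions they apply to $G_M$ and to the neutron. We have not analyzed experimental data or optimized the prefactors.
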